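\documentclass[prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp twist glass transition and its relaxation law in a steric model of $\pi$-stacked rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The statics and dynamics of ring twist in a $\pi$-stacked crystal were analyzed with a steric model. Each ring is a hard disk of diameter $w$ that turns by Brownian motion about an off-center axis, and the axes form a row of spacing $d$. The model contains no disorder and no imposed kinetic rule. We prove that it has a sharp twist-glass transition at $d=w$. On the plastic-crystal side, the relaxation time of the infinite stack is $\lambda^{n^2/2}\Gamma(1+n)$ up to a power of $d-w$. Here $\lambda$ is an explicit geometrical ratio, and $n\simeq\ln[w/(d-w)]/(2\ln\lambda)$ is the number of rings that must cooperate. On the glassy side, every ring stays forever on one side of the stack, and a positive entropy per ring is frozen. The equilibrium state is continuous through the transition, and its correlation length stays bounded.
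\end{abstract}

\maketitle

\section{Introduction}

The twist of the thiophene rings controls the conjugation length of poly(3-alkylthiophene)s (P3ATs), and with it their optical and electronic properties. Whether the twist is mobile or frozen inside the crystal is therefore a basic question about these polymers.

Yazawa {\it et al.}\cite{Yazawa} studied the endotherm of poly(3-butylthiophene) (P3BT) near 340 K. Exchange NMR showed ring reorientation with a correlation time of 31.4 ms at 353 K, and almost none at 303 K. They assigned the endotherm to a {\it twist-glass transition}, by analogy with the transition from a plastic crystal (PC) to a glassy crystal (GC). Related assignments were made for poly($p$-phenylene)\cite{PPP} and poly(3-hexylthiophene).\cite{Yazawa2010} Other groups have described thermal events in this range as transformations between polymorphs.\cite{Causin,Arosio,Pascui} These experiments do not decide whether twist alone can vitrify a perfect crystal, or what law the slowing down would follow.

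Theories of the PC--GC transition commonly use hard bodies pivoted on a lattice. For thin needles, a glass transition was inferred from simulations\cite{Renner,Obukhov} and from an approximate kinetic theory.\cite{Schilling} Mode-coupling theory has been applied to hard ellipsoids.\cite{Ricker} Exact results for pivoted bodies concern equilibrium.\cite{Freasier,Saryal1} Closest to our model is the work of Saryal and Dhar,\cite{Saryal2} who studied the static orientation distribution of asymmetrically pivoted disks on a lattice. Slow dynamics in one dimension has been studied for orientable rods\cite{Arenzon} and for disks in a channel,\cite{Godfrey} where arrest requires infinite pressure. Sharp relaxation laws have been proved for kinetically constrained models,\cite{CMRT,MMT} but there the constraint is postulated.

In this study, we derive a twist-glass transition from excluded volume alone. We first reduce the contact between two rings to an algebraic inequality and show that equilibrium is regular at $d=w$. We then prove matching upper and lower bounds on the relaxation time in the thermodynamic limit, and show that the twist is frozen for $d\le w$. We know of no earlier derivation of such a law for hard rotors. Finally, we discuss what the model does and does not say about P3BT.

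\section{Model and Methods}

\subsection{Stack of rings}

We view a $\pi$-stack along the chain direction. A substituted ring is not centered on its twist axis, so we represent it by a hard disk of diameter $w$ whose center lies a distance $r$ from the axis. Ring $j\in\mathbb Z$ has twist angle $\psi_j$ and center $(jd+r\cos\psi_j,\ r\sin\psi_j)$. We fix $0<r<w/2$ and take $d$ close to $w$, so that only nearest neighbors can touch. A configuration without overlaps is called {\it allowed}. Each ring may also feel an arbitrary smooth crystal field $U(\psi_j)$.

We put
\begin{align}
\lambda=\frac{d+r}{d-r},\qquad \Lambda=\ln\lambda,\qquad \epsilon=\frac{d^2-w^2}{4r(d-r)},
\end{align}
so that $1<\lambda<3$. We also put $x_j=\tan(\psi_j/2)$. The label $\sigma_j=\mathrm{sign}\,x_j$ tells on which side of the stack the ring lies. It can change only at the two {\it gates}, $\psi_j=0$ and $\psi_j=\pi$.

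\subsection{Equilibrium state and dynamics}

The transfer kernel $K(\psi,\psi')$ equals $e^{-U(\psi')/k_BT}$ for an allowed pair and zero otherwise. In the equilibrium state $\mu$, consecutive angles $\psi_a,\dots,\psi_b$ have a density proportional to $\phi_L(\psi_a)\prod_jK(\psi_j,\psi_{j+1})\,\phi_R(\psi_b)$. Here $\phi_L$ and $\phi_R$ are the leading eigenfunctions of $K$.

The rings perform rotational Brownian motion with reflection at contacts. With the diffusion constant set to unity, this is the reversible diffusion $e^{t\mathcal L}$ associated with
\begin{align}
\mathcal E(f)=\sum_j\mu\big[(\partial f/\partial\psi_j)^2\big].
\end{align}
The relaxation time is the inverse spectral gap, $\tau=\sup_f\mathrm{Var}_\mu(f)/\mathcal E(f)$. The supremum runs over smooth functions of finitely many angles.

\subsection{Notation}

For small $\epsilon>0$ we define
\begin{align}
n=\frac{\ln(1/\epsilon)}{2\Lambda},\qquad m=\lceil2n\rceil,\qquad \tau_*=\lambda^{n^2/2}\,\Gamma(1+n).
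\end{align}
Constants $C,c>0$ depend only on $r/w$ and on a bound for $|U|/k_BT$. We write $A\lesssim B$ for $A\le\epsilon^{-C}B$. Thus factors $e^{O(n)}$ are ignored. In particular, the Boltzmann factors of $O(m)$ rings may be dropped, and we can work with volumes in the angles.

\section{Results and Discussion}

\subsection{Contact between neighboring rings}

The squared distance between the centers of rings $j$ and $j+1$ is
\[
d^2+2dr(\cos\psi'-\cos\psi)+2r^2[1-\cos(\psi-\psi')],
\]
where $\psi=\psi_j$ and $\psi'=\psi_{j+1}$. In half-angle tangents, the pair is allowed if and only if
\begin{align}
(x-x')(\lambda x+x')+\epsilon(1+x^2)(1+x'^2)\ge0. \label{contact}
\end{align}
This condition is invariant under the {\it reversal} $j\to-j$, $x\to1/x$, which exchanges the gates. For small $\epsilon\ge0$ it has three consequences.

(a) {\it The pair is allowed if $|x'|\le|x|$, or if $xx'<0$ and $|x'|\le\lambda|x|$, or if $|x'|\le\sqrt\epsilon/2$.} In the first two cases the first term of Eq.~(\ref{contact}) is nonnegative. In general, its minimum over $x$ is $-(\lambda+1)^2x'^2/4\lambda\ge-4x'^2/3$, which gives the third case.

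(b) {\it For given $x$, the allowed $\psi'$ form an arc or the whole circle. If $x'$ is allowed and $|x'|\le2$, so is every value between $0$ and $x'$.} The first statement holds because a circle meets a disk in an arc. The second follows from (a) if $|x|\ge2$. Otherwise the left side of Eq.~(\ref{contact}) is concave in $x'$ and nonnegative at $x'=0$.

(c) {\it If $|x|\le1$, then $|x'|\le\lambda|x|+C\sqrt\epsilon$.} Indeed, when $|x'|>\lambda|x|$ the first term is at most $-(|x'|-\lambda|x|)^2$. Hence $|x'|-\lambda|x|\le\sqrt{2\epsilon}\,(1+|x'|)$.

These facts show the mechanism. A ring passing through $\psi=0$ confines its right neighbor to $|x|=O(\sqrt\epsilon)$. The confinement loosens by at most a factor $\lambda$ per ring, so about $n$ rings must line up. The fastest escape is a zigzag of alternating labels.

\subsection{Equilibrium properties}

At $\epsilon=0$, a step that changes the label can multiply $|x|$ by any factor in $(0,\lambda)$. A step that keeps the label can multiply it by any factor in $(0,1)$. The compact positive operator $K$ is therefore irreducible. It is aperiodic, since a neighborhood of $x=1$ is revisited in both two and three steps. By the Perron--Frobenius--Jentzsch theorem,\cite{Schaefer} its leading eigenvalue is simple and strictly dominant, with eigenfunctions positive almost everywhere.

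The contact curve has zero area, so $K$ is continuous in $\epsilon$ in the Hilbert--Schmidt norm. The leading eigenvalue and its separation from the rest of the spectrum therefore persist for small $\epsilon$ of either sign. It follows that the free energy and all bounded local averages are continuous at $d=w$. Static correlations decay exponentially, with a length bounded uniformly in $\epsilon$. At fixed $d$ the free energy is analytic in $T$. The eigenfunctions are bounded because the kernel is bounded.

The labels remain disordered. Consider the event $|x_{-1}|\ge2$, $|x_1|\le1/2$. Its probability is positive at $\epsilon=0$, and hence nearby. On this event, all values $3/4\le|x_0|\le4/3$ of either sign are allowed, uniformly for small $|\epsilon|$. The entropy of $\sigma_0$ conditional on all other angles is thus at least $c$. This conditional entropy is a lower bound for the entropy per ring $s_\sigma$ of the label sequence, so
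\begin{align}
s_\sigma\ge c\,k_B\qquad\text{on both sides of }d=w. \label{entropy}
\end{align}

\subsection{Relaxation time of the plastic crystal}

Our main result is that, for all sufficiently small $\epsilon>0$,
\begin{align}
\epsilon^{C}\tau_*\le\tau\le\epsilon^{-C}\tau_*. \label{main}
\end{align}
Equivalently,
\begin{align}
\ln\tau=\frac{\ln^2(1/\epsilon)}{8\ln\lambda}+\frac{\ln(1/\epsilon)\,\ln\ln(1/\epsilon)}{2\ln\lambda}+O\big(\ln(1/\epsilon)\big). \label{law}
\end{align}
Both displayed terms are independent of the crystal field. We prove Eq.~(\ref{main}) in five steps.

\subsubsection{Volume left to the followers of a ring}

Let $a(x)=\min\{1,\max(|x|,\sqrt\epsilon)\}$, and define the depth $u(x)\in[0,n]$ by $a(x)=\lambda^{-u(x)}$. Put
\[
V(u)=\lambda^{-u^2/2}/\Gamma(1+u),
\]
so that $V(n)=1/\tau_*$. We claim that
\begin{align}
\mathrm{vol}\{\text{allowed positions of the $m$ rings following a ring at }x\}\lesssim V(u(x)). \label{volup}
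\end{align}

Set $x_0=x$ and $y_k=\lambda^{-k}[\,|x_k|+C\sqrt\epsilon/(\lambda-1)]$, with $C$ from (c). Then $y_{k+1}\le y_k$ whenever $|x_k|\le1$. If $u>0$, we also have $y_0\le C_1\lambda^{-u}$. Let $k_*=\lfloor u\rfloor-C_0$, where $C_0$ is a positive integer with $\lambda^{C_0}\ge C_1$. If $k_*<1$, the claim is trivial.

Otherwise, induction gives $|x_k|\le1$ for $k\le k_*$, and $y_0\ge y_1\ge\dots\ge y_{k_*}\ge0$. Counting both signs and using $d\psi\le2\,dx$, these rings occupy a volume at most
\[
4^{k_*}\lambda^{k_*(k_*+1)/2}\,y_0^{k_*}/k_*!\lesssim V(u).
\]
Each remaining ring contributes at most $2\pi$. This proves Eq.~(\ref{volup}).

\subsubsection{Escape arrays}

Next we construct configurations that attain this volume. For $|v|\le1$ and $z_+=\max(z,0)$, let
\begin{align}
h(z,v)=-\Lambda\Big[z_+-\tfrac12\ln(1+z_+)\Big]+\frac{\Lambda v}{8(1+z_+)}.
\end{align}
The rings to the right of ring $j$ form an {\it escape array} with parameter $s\ge0$ if
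\begin{align}
x_k=(-1)^k\exp h(s-k+j+1,\,v_k),\qquad k>j. \label{array}
\end{align}
Once the first argument of $h$ is nonpositive, $(-1)^kx_k$ ranges over $[\lambda^{-1/8},\lambda^{1/8}]$. We call a ring in this range a {\it zigzag ring}. The arrays have four properties.

(E1) {\it Rings within an array do not overlap.} By (a), it suffices to show $h(z-1,v')-h(z,v)\le\Lambda$. For $z\ge1$ the difference is at most $\Lambda[1-\frac1{2(1+z)}+\frac3{8(1+z)}]$. For $z<1$ it is at most $\Lambda[1-\frac12\ln2+\frac14]$. Both are less than $\Lambda$.

(E2) {\it Each $|x_k|$ is at most $2$ and is nonincreasing in $s$.} Indeed, $-2\Lambda\le\partial_zh\le0$.

(E3) {\it Every position $x$ of ring $j$ admits an array.} Define $s(x)$ by
\[
\Lambda\big[s-\tfrac12\ln(1+s)\big]=\ln[4/a(x)].
\]
Then $|x_{j+1}|\le a(x)/2$, which is allowed by (a) for either sign. We have $s(x)\le s_{\max}:=s(0)\le m-1$, so the $m$th ring of the array and all later ones are zigzag rings. Also, $s(x)$ is Lipschitz in $\psi_j$ with constant $C/\sqrt\epsilon$.

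(E4) {\it For an array of at most $6m$ rings, the Jacobian $J$ of the map from the $v_k$ to the $\psi_k$ satisfies}
\begin{align}
J\gtrsim V(u(x))\ \ \text{if }s=s(x),\qquad J\gtrsim1/\tau_*\ \ \text{for all }0\le s\le s_{\max}. \label{jac}
\end{align}
To see this, note that ring $k$ contributes $|\sin\psi_k|\,\Lambda/[8(1+z_+)]$, and that $|\sin\psi_k|\ge c|x_k|$. Summing logarithms gives
\[
\ln J\ge-\tfrac12\Lambda s^2+(\tfrac12\Lambda-1)\,s\ln(1+s)-O(n).
\]
For $s=s(x)$ we have $s=u+\frac12\ln(1+s)+O(1)$. Hence $s^2=u^2+s\ln(1+s)+O(n)$ and $s\ln(1+s)=\ln\Gamma(1+u)+O(n)$, which gives the first bound. The second follows because the lower bound on each factor is nonincreasing in $s$.

\subsubsection{Lower bound}

Take a block of $4m$ consecutive rings whose outside neighbors have arbitrary positions $x_L$ and $x_R$. Let $G$ be the event that its central $2m$ rings are zigzag rings.

By Eq.~(\ref{volup}) and reversal, the allowed volume of the block is $\lesssim V(u(x_L))V(u(1/x_R))$. Now let the first $m$ rings form the escape array of $x_L$, let the last $m$ form the reversed array of $x_R$, and put zigzag rings between them. These configurations are allowed and lie in $G$. By Eq.~(\ref{jac}), their volume is $\gtrsim V(u(x_L))V(u(1/x_R))$. Therefore
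\begin{align}
\mu(G\mid\text{all angles outside the block})\ge q:=\epsilon^{C}. \label{q}
\end{align}
The same holds with all zigzag signs reversed.

If ring $m+1$ of the block has $|x|\le\sqrt\epsilon$, Eq.~(\ref{volup}) applies also to the $m$ rings that follow it. The volume then acquires a further factor $V(n)$. Placing the block suitably and using reversal for the other gate, we obtain
\begin{align}
\mu(|x_0|\le\sqrt\epsilon)+\mu(|x_0|\ge1/\sqrt\epsilon)\lesssim1/\tau_*. \label{gate}
\end{align}

Choose a smooth $F(\psi_0)$ that equals $\sigma_0$ outside these two zones, with $|F|\le1$ and $|F'|\le C/\sqrt\epsilon$. Equation (\ref{gate}) gives $\mathcal E(F)\lesssim1/\tau_*$. Equation (\ref{q}) gives $\mathrm{Var}\,F\gtrsim1$. Hence $\tau\gtrsim\tau_*$.

\subsubsection{Relaxation next to a zigzag segment}

The upper bound is less direct. The cheapest passage through a gate needs alternating labels, and a typical ring does not have them beside it. We show that a zigzag segment can relax any surroundings at the cost $\tau_*$.

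Divide the stack into blocks $B_i$ of $4m$ rings, with events $G_i$ as above. Let $W_i=B_{i-1}\cup B_i\cup B_{i+1}$, and define
\[
P_if=\mu(f\mid G_i,\ \text{angles outside }W_i),\qquad D_i(f)=\mu\big[1_{G_i}(f-P_if)^2\big].
\]
We claim that
\begin{align}
D_i(f)\lesssim\tau_*\sum_{j\in W_i}\mu\big[(\partial f/\partial\psi_j)^2\big]. \label{local}
\end{align}

Two adjacent zigzag rings never overlap. Given $G_i$ and the outside angles, the two halves of $W_i$ are therefore independent. The variance is at most the sum of the mean conditional variances in the two halves. By reversal, it suffices to treat the left half.

Number its rings $1,\dots,6m$ and put $\ell=5m$. The last $m$ of them are zigzag rings. Fix all other angles, with ring $6m+1$ a zigzag ring and $x_0$ arbitrary. Let $g$ equal $|\nabla f|^2$ on allowed configurations and zero elsewhere, the gradient being taken in these $6m$ angles. It is enough to find a constant $\bar f$ such that
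\begin{align}
\int_{\text{allowed},\,G_i}(f-\bar f)^2\,d\psi\lesssim\tau_*\int g\,d\psi. \label{half}
\end{align}

Let $\Phi_j(s)$ be the configuration with the given angles $\psi_1,\dots,\psi_j$ followed by the array (\ref{array}). Write $\langle\cdot\rangle$ for the uniform average over $v\in[-1,1]^{6m}$. By Eq.~(\ref{jac}),
\begin{align}
\int d\psi_1\cdots d\psi_j\,\big\langle g(\Phi_j(s))\big\rangle\lesssim\tau_*\int g\,d\psi \label{basic}
\end{align}
for any $s\in[0,s_{\max}]$, which may depend on $\psi_1,\dots,\psi_j$.

A configuration on the left side of Eq.~(\ref{half}) has the form $\Phi_\ell(0)$. Its volume element is $\lesssim d\psi_1\cdots d\psi_\ell$ times the uniform law of $v$. We deform it at fixed $v$. First raise $s$ from $0$ to $s(x_\ell)$. Then, for $j=\ell,\ell-1,\dots,1$, perform two moves.

(i) Turn ring $j$, within the arc allowed by ring $j-1$, to the position
\[
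\hat x_j=(-1)^j\exp h(s(x_{j-1}),v_j),
\]
keeping $s=s(x_j)$ throughout.

(ii) Hold ring $j$ fixed and change $s$ from $s(\hat x_j)$ to $\max\{s(x_{j-1})-1,0\}$.

After these two moves the configuration is $\Phi_{j-1}(s(x_{j-1}))$.

Every intermediate configuration is allowed. For move (i), this follows from (b), (E1) and (E3). In the initial move and in move (ii), the first ring of the array travels monotonically between two allowed values with $|x|\le2$, so (b) applies. Ring $6m$ never moves.

All speeds and path lengths are $\lesssim1$. By the Cauchy--Schwarz inequality, the squared change of $f$ in move (i) is
\[
\lesssim\int_0^{2\pi}g\big(\Phi_j(s(x_j))\big)\,d\psi_j,
\]
and in the other moves it is
\[
\lesssim\int_0^{s_{\max}}g(\Phi_j(s))\,ds.
\]
We now integrate over the initial configuration. Angles that no longer appear contribute at most $(2\pi)^\ell\lesssim1$. In move (ii), the angle of ring $j$ is a function of $v_j$ and has density $\lesssim1$. Equation (\ref{basic}) therefore bounds each of the $2\ell+1$ contributions by the right side of Eq.~(\ref{half}).

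The final configuration $\Phi_0=\Phi_0(s(x_0))$ depends only on $v$, and is allowed for every $v$. Take $\bar f=\langle f(\Phi_0)\rangle$. The Poincar\'e inequality for a cube gives $\langle(f(\Phi_0)-\bar f)^2\rangle\le C\langle g(\Phi_0)\rangle$, and Eq.~(\ref{basic}) applies once more. This proves Eqs.~(\ref{half}) and (\ref{local}).

\subsubsection{Upper bound}

Zigzag segments are rare, but only by a power of $\epsilon$. Each can create another in either adjacent block, so they can travel. In the Supplementary Materials we deduce from Eq.~(\ref{q}) that
\begin{align}
\mathrm{Var}_\mu(f)\le Cq^{-12}\sum_iD_i(f). \label{global}
\end{align}
Each ring belongs to three windows $W_i$. Equations (\ref{local}) and (\ref{global}) thus give $\tau\lesssim\tau_*$, which completes the proof of Eq.~(\ref{main}).

Transport by mobile defects is the mechanism of the Fredrickson--Andersen model.\cite{FA,MMT} Here the defects arise from the geometry. The squared logarithm in Eq.~(\ref{law}) resembles that of the East model,\cite{CMRT} but its origin is the volume of one cascade and not a hierarchy of defects.

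\subsection{Plastic crystal -- glassy crystal transition}

For $\epsilon<0$, Eq.~(\ref{contact}) has no solution with $x=0$. By reversal, the other gate is closed too. Every label is then conserved.

For $\epsilon=0$, the condition $|x_0|\le\eta\ll1$ forces $|x_1|\le\lambda\eta$ and $|x_2|\le\lambda^2\eta$. The joint density of three angles is bounded, so this event has probability $O(\eta^3)$. The same holds at the other gate. Smoothing $\sigma_0$ over a width $\eta$ gives functions that converge to $\sigma_0$ in $L^2(\mu)$ and have $\mathcal E=O(\eta)$. Hence $\sigma_0$ is conserved at $\epsilon=0$ as well. The entropy in Eq.~(\ref{entropy}) is therefore a residual entropy of the GC.

The transition is visible in the motion of a single ring. Let $S(t)$ be the equilibrium autocovariance of $\sin\psi_0$, and put
\begin{align}
Q_\epsilon=\frac{\mathrm{Cov}(\sin\psi_0,\sigma_0)^2}{\mathrm{Var}\,\sigma_0}.
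\end{align}
This quantity is continuous in $\epsilon$. It is positive, since $\sigma_0$ is the sign of $\sin\psi_0$ and both signs occur.

Write $b=\sin\psi_0-\mu(\sin\psi_0)$. For any centered function $H$, reversibility and the Cauchy--Schwarz inequality give
\[
S(t)=\|e^{t\mathcal L/2}b\|^2\ge\mu\big(b\,e^{t\mathcal L/2}H\big)^2/\|H\|^2.
\]
For $\epsilon\le0$ we take $H=\sigma_0-\mu(\sigma_0)$. For $\epsilon>0$ we take $H=F-\mu(F)$ and use $\|e^{t\mathcal L/2}H-H\|^2\le t\,\mathcal E(F)/2$. We also have $S(t)\le e^{-t/\tau}$. With $C$ large enough, three regimes result.

(i) For $\epsilon\le0$, $S(t)\ge Q_\epsilon$ at all times.

(ii) As $\epsilon\downarrow0$, $S(t)\ge Q_0-o(1)$ for $t\le\epsilon^C\tau_*$.

(iii) As $\epsilon\downarrow0$, $S(t)\to0$ for $t\ge\epsilon^{-C}\tau_*$.

Thus $S(\infty)$ jumps from zero to a positive value at $d=w$. The single-ring correlation time, which is the kind of time measured by exchange NMR, obeys Eq.~(\ref{law}).

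\subsection{Relation to the experiments on P3ATs}

Suppose that thermal contraction brings $d$ through $w$ at a temperature $T_0$ with nonzero slope. Then $\epsilon\propto T-T_0$, and $\tau$ diverges faster than any power of $T-T_0$ but more slowly than a Vogel--Fulcher law. The number $n$ of cooperating rings diverges, while the static correlation length does not.

Yazawa {\it et al.} saw no heat capacity step and suggested that it is very small.\cite{Yazawa} The model shows that this is compatible with a true transition. At fixed $d$, the twist heat capacity per ring is $\sum_j\mathrm{Cov}(U(\psi_0),U(\psi_j))/k_BT^2$. Because correlations decay uniformly, it is at most $Ck_B(\max|U|/k_BT)^2$. By the law of total variance, freezing any set of variables removes at most this amount. The step therefore vanishes with the crystal field, whereas the frozen entropy does not.

Equal-time averages are continuous in the model, so its transition would not abruptly change an infrared band or a diffraction peak. Such changes would need a further cause. One possibility is that a polymorphic change\cite{Causin,Arosio,Pascui} alters the packing and thereby opens the gates. We offer this only as an interpretation.

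Does the arrest survive when the rings are joined into chains? Let the stacks be assembled into a three-dimensional crystal and coupled by any bounded finite-range interaction, such as the torsion potential between successive rings. The conditional weight of a block changes by a factor $e^{O(m)}$, so Eqs.~(\ref{q}) and (\ref{gate}) remain valid. The bound $\tau\gtrsim\tau_*$ and the freezing for $d<w$ hold in every Gibbs state of this crystal. We have proved the matching upper bound, and the regularity of the statics, only for uncoupled stacks.

Real thiophene rings are neither circular nor perfectly hard, and softness would turn the sharp transition into a crossover. We have not fitted the model to P3BT or calculated a calorimetric trace. Our results establish the twist-glass transition in the model. They do not prove that the 340 K endotherm has this origin.

\section{Conclusion}

Ring twist was analyzed in a perfectly periodic stack with excluded volume and Brownian dynamics. For $d>w$ the stack is a plastic crystal. Its relaxation time is $\lambda^{n^2/2}\Gamma(1+n)$ up to a power of $d-w$, and is set by a zigzag cascade of about $n$ rings. For $d\le w$, close to $w$, it is a glassy crystal with conserved ring labels and a positive residual entropy. The nonergodicity parameter jumps at the transition, although the equilibrium state is continuous. The twist-glass transition, proposed from experiment by analogy, thus has an exact mechanical realization with a known transition point and relaxation law.

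\section*{SUPPLEMENTARY MATERIALS}

Here we prove Eq.~(\ref{global}). The argument combines the defect transport used for kinetically constrained models\cite{MT,MMT} with a martingale decomposition in the manner of Lu and Yau.\cite{LuYau} It rests on two properties.

(P1) Given all other blocks, $G_i$ has probability at least $q$. This is Eq.~(\ref{q}).

(P2) Given $G_i$, the blocks to the left of $B_i$ are independent of those to its right. This holds because the contact condition in the middle of $B_i$ is then automatically satisfied.

Let $\mathcal F_i$ denote the information in the blocks up to and including $B_i$.

\subsection*{Sweeping a zigzag segment}

Fix $i<k$ and put $L=k-i+1$. Let $\nu$ be $\mu$ conditioned on $\mathcal F_{i-1}$, on $G_k$, and on the blocks beyond $B_k$. Draw $\omega$ and $\tilde\omega$ independently from $\nu$.

For $i\le l\le k$, let $\xi_l$ agree with $\omega$ to the left of $B_l$ and with $\tilde\omega$ to its right. Draw its block $B_l$ from the conditional law given these angles and $G_l$. For $i\le l<k$, define $\zeta_l$ in the same way, with $B_l\cup B_{l+1}$ and $G_l\cap G_{l+1}$ in place of $B_l$ and $G_l$.

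Let $A$ be the event imposed in either construction. By (P2) and Bayes' rule, the law of the new configuration has density
\[
\frac{1_A\,\nu(A)}{\nu(A\mid\text{left})\,\nu(A\mid\text{right})}
\]
relative to $\nu$. By (P1), this density is at most $q^{-4}$.

Consider the sequence $\omega,\xi_k,\zeta_{k-1},\xi_{k-1},\dots,\zeta_i,\xi_i$, which has fewer than $2L$ steps. In each step, both configurations lie in some $G_l$ and agree outside $W_l$. They therefore have the same value of $P_lf$. The mean squared change of $f$ in that step is at most $4q^{-4}\nu[1_{G_l}(f-P_lf)^2]$, and each $l$ is used at most twice.

Since $\xi_i$ is independent of $\omega$, we have $\mathrm{Var}_\nu f\le E[f(\omega)-f(\xi_i)]^2$. Applying the Cauchy--Schwarz inequality and averaging over the conditioning, we obtain
\begin{align}
\mu\big[1_{G_k}\mathrm{Var}_\nu f\big]\le16Lq^{-4}\sum_{l=i}^kD_l(f). \label{sweep}
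\end{align}

\subsection*{Summation over the stack}

The spectral gap of $K$ implies $\mu(f\mid\mathcal F_i)\to\mu(f)$ as $i\to-\infty$. Hence $\mathrm{Var}_\mu f=\sum_i\mu(\Delta_i^2)$, where $\Delta_i=\mu(f\mid\mathcal F_i)-\mu(f\mid\mathcal F_{i-1})$.

Fix $i$. Let $\omega$ and $\omega'$ have law $\mu$, agree to the left of $B_i$, and be conditionally independent from $B_i$ onward. Write $E_i$ for expectation given the blocks of $\omega$ up to $B_i$. Then $\Delta_i=E_i[f(\omega)-f(\omega')]$.

Let $R$ be the first $k>i$ for which both configurations lie in $G_k$. By (P1), the conditional probability of $R=k$ is at most $p_k=(1-q^2)^{k-i-1}$. On this event we may replace $f$ by $f_k=\mu(f\mid\mathcal F_{k-1},G_k)$, so that
\[
\Delta_i=\sum_{k>i}E_i\big[(f_k(\omega)-f_k(\omega'))\,1_{R=k}\big].
\]
Two applications of the Cauchy--Schwarz inequality, with $\sum_k\sqrt{p_k}\le2q^{-2}$, give
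\[
\mu(\Delta_i^2)\le2q^{-2}\sum_{k>i}\sqrt{p_k}\;E\big[(f_k(\omega)-f_k(\omega'))^2\,1_{G_k}(\omega)1_{G_k}(\omega')\big].
\]
The last expectation is at most $2\mu[1_{G_k}\mathrm{Var}(f_k\mid\mathcal F_{i-1},G_k)]$. By (P2), $f_k$ is obtained by averaging $f$ over $B_k$ and then over an independent right part. Convexity of the variance therefore bounds the expectation by $2\mu[1_{G_k}\mathrm{Var}_\nu f]$.

Inserting Eq.~(\ref{sweep}) and summing over $i$, we find
\[
\mathrm{Var}_\mu f\le64q^{-6}\sum_{L\ge2}L^2(1-q^2)^{(L-2)/2}\sum_lD_l(f)\le Cq^{-12}\sum_lD_l(f).
\]
This is Eq.~(\ref{global}).

\end{document}
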